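\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}

\numberwithin{equation}{section}
\title{A short proof of the bound on the Hodge filtration for supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Polishchuk and Vaintrob comparing the Hodge filtration of a smooth proper supervariety
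of dimension $n|m$ with that of its reduced variety. The proof applies to every step of the filtration and replaces their shift $m$ by the
optimal shift $\lfloor m/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex supervariety $X$, smooth and proper of dimension $n|m$, with reduced variety $X_0$.
Restriction of forms identifies $H^i_{dR}(X)$ with $H^i_{dR}(X_0)$. It carries the Hodge subspace $F^pH^i_{dR}(X)$ into $F^pH^i_{dR}(X_0)$,
but not always onto it (see \cite{P}). Kontsevich conjectured a bound on the discrepancy in terms of the canonical map
$$\kappa_{n+i}:H^i(X,\Ber_X)\to H^{n+i}_{dR}(X_0)$$
(see Sec.\ \ref{int-sec}). Polishchuk and Vaintrob \cite[Theorem A]{PV} proved this bound in the two equivalent forms
\begin{equation}\label{PV-eq}
F^1H^i_{dR}(X)\supset F^{m+1}H^i_{dR}(X_0), \qquad \im(\kappa_{n+i})\sub F^{n-m}H^{n+i}_{dR}(X_0).
\end{equation}
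We give a direct proof of the following statement, which contains \eqref{PV-eq}. Throughout the paper, $k=\lfloor m/2\rfloor$.

\medskip

\noindent
{\bf Theorem A}. {\it For all $i$ and all $p\ge 1$,
\begin{equation}\label{main-eq}
F^pH^i_{dR}(X)\supset F^{p+k}H^i_{dR}(X_0).
\end{equation}
The case $p=1$ is equivalent to the inclusions
\begin{equation}\label{main-kappa-eq}
\im(\kappa_{n+i})\sub F^{n-k}H^{n+i}_{dR}(X_0).
\end{equation}
}

\medskip

For each $m$, the shift $k$ is the smallest possible (see Sec.\ \ref{ex-sec}).
Theorem A implies the inclusion $F^{p+1}(X)\supset F^{2p+m+1}(X_0)$ conjectured in \cite{PV}, and it gives a similar bound for
integral forms (Theorem \ref{int-thm}). The equivalence comes from a duality statement, Proposition \ref{dual-prop},
which is Conjecture B of \cite{PV}. Neither inclusion depends on that proposition.

The proof in \cite{PV} deforms $X$ to a split supervariety, constructs a Gauss-Manin connection for relative integral forms,
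applies Griffiths transversality repeatedly, and specializes to the central fiber. The proof below stays inside the de Rham complex of $X$.
Let $\JJ$ be the ideal of even forms whose component of degree $0$ is nilpotent. The Euler homotopy shows that $\JJ^r$ computes $F^r$ of $X_0$.
A nonzero product of homogeneous sections of $\JJ$ has at most $k$ factors of degree $0$, so $\JJ^{p+k}$ consists of forms of degree $\ge p$.
These two remarks (Lemma \ref{main-lem}) prove \eqref{main-eq}.

The tools are not new. The filtration by powers of $\JJ$ is an analog, for the thickening $X_0\sub X$, of the filtration in the filtered
Poincar\'e lemma of crystalline cohomology \cite[\S\S 6--7]{BO}, known in characteristic zero as the infinitesimal Hodge filtration
(see \cite[Sec.\ 4]{Bhatt}). The observation that the local homotopy preserves such a filtration also appears in \cite[Sec.\ 7]{SS}.
For supervarieties, Polishchuk used the powers of the kernel of $\Om^\bullet_X\to\Om^\bullet_{X_0}$ in \cite[Theorem 1.1]{P},
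and the Euler vector field of a split supervariety in \cite[Theorem 2.1]{P}. What we add is the choice of $\JJ$ and the remark that it yields the bound.

\section{Hodge filtrations on differential and integral forms}

\subsection{De Rham cohomology}

We may assume that $X$ is connected. Let $\NN\sub\OO_X$ be the ideal of $X_0$. Smoothness means that $X_0$ is smooth and that locally
$\OO_X\simeq\OO_{X_0}[\theta_1,\ldots,\theta_m]$, with odd variables $\theta_a$ generating $\NN$.

Forms on $X$ have a degree and a parity, and we use the convention that $d$ preserves parity. Thus $\theta_a$ and $d\theta_a$ are odd,
while all forms on $X_0$ are even. The subscript $+$ denotes the even part.
We write $\si_{\ge p}$ for the subcomplex of terms of degree $\ge p$, so that
$$F^pH^i_{dR}(X)=\im\bigl(H^i(X,\si_{\ge p}\Om^\bullet_X)\to H^i(X,\Om^\bullet_X)\bigr).$$
The restriction map
$$\rho:\Om^\bullet_X\to\Om^\bullet_{X_0}$$
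is a quasi-isomorphism (see \cite[Theorem 1.1]{P}, or the proof of Lemma \ref{main-lem} below).
We use it to identify $H^i_{dR}(X)$ with $H^i_{dR}(X_0)$.
This is all the background needed for \eqref{main-eq}.

\subsection{Integral forms and duality}\label{int-sec}

The complex $\Si$ of integral forms on $X$ has the term
$$\Si_{n-p}=\Ber_X\ot{\bigwedge}^pT_X=\sHom(\Om^p_X,\Ber_X)$$
in degree $n-p$, for $p\ge 0$. We use two standard properties of it (see \cite[ch.\ IV, \S 5]{Manin}, \cite{Penkov}, \cite[\S 3.12]{DM}).
\begin{enumerate}
\item[(a)] Contraction makes $\Si$ a dg-module over $\Om^\bullet_X$.
\item[(b)] The push-forward $j:\Om^\bullet_{X_0}\to\Si$ is a quasi-isomorphism, and $\alpha\cdot j(\eta)=j(\rho(\alpha)\wedge\eta)$.
\end{enumerate}
Here the parity of $\Ber_X$ is normalized so that $j$ is even. Both properties can be seen in local coordinates.
If $B=\C[\theta_a,d\theta_a]$ is the de Rham algebra of $\A^{0|m}$ and $B^\vee$ is its graded dual, then
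$\Om^\bullet_X=\Om^\bullet_{X_0}\ot B$, $\Si=\Om^\bullet_{X_0}\ot B^\vee$, and $j(\eta)=\eta\ot\epsilon$, where $\epsilon:B\to\C$ is the augmentation.

We identify $H^i(X,\Si)$ with $H^i_{dR}(X_0)$ by means of $j$. Following \cite{PV}, put
$$F_{n-p}H^i(\Si)=\im\bigl(H^i(X,\si_{\ge n-p}\Si)\to H^i(X,\Si)\bigr).$$
The map $\kappa_{n+i}$ is induced by the inclusion $\Ber_X[-n]=\si_{\ge n}\Si\sub\Si$, so its image is $F_nH^{n+i}(\Si)$.
In Sec.\ \ref{proof-sec} we prove the following bound, which was obtained in \cite[Theorem 2.2]{PV} with $n-2p-m$ in place of $n-p-k$.

\begin{theorem}\label{int-thm}
For all $i$ and all $p\ge 0$, we have $F_{n-p}H^i(\Si)\sub F^{n-p-k}H^i_{dR}(X_0)$.
\end{theorem}

Let $\tau:H^{2n}(X,\Si)=H^{2n}_{dR}(X_0)\to\C$ be integration over $X_0$. By (b), the Poincar\'e pairing of $\alpha\in H^{2n-i}_{dR}(X)$ with
$s\in H^i(X,\Si)$ equals $\tau(\alpha\cdot s)$. Since $\Si$ vanishes in degrees $>n$, the subcomplex $\si_{\ge p+1}\Om^\bullet_X$
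annihilates $\si_{\ge n-p}\Si$. Therefore
\begin{equation}\label{orth-eq}
F_{n-p}H^i(\Si)\sub\bigl(F^{p+1}H^{2n-i}_{dR}(X)\bigr)^\perp.
\end{equation}
On $X_0$ itself, the Hodge decomposition gives the classical equality
\begin{equation}\label{classical-eq}
F^{n-r}H^i_{dR}(X_0)=\bigl(F^{r+1}H^{2n-i}_{dR}(X_0)\bigr)^\perp.
\end{equation}

The following proposition is needed only for the equivalence in Theorem A. Its case $p=0$ is \cite[Proposition 2.3]{PV}.

\begin{prop}\label{dual-prop}
The inclusion \eqref{orth-eq} is an equality.
\end{prop}

\begin{proof}
Serre duality for smooth proper supervarieties (see \cite[Sec.\ 3]{BHRP}) provides a functional $\operatorname{tr}$ on $H^n(X,\Ber_X)$ such that,
for every vector bundle $\VV$, the induced pairing
$$H^q(X,\VV)\ot H^{n-q}(X,\sHom(\VV,\Ber_X))\to\C$$
is perfect. We may take $\operatorname{tr}=\tau\kappa_{2n}$. Indeed, the case $\VV=\OO_X$ gives a global function $f$ with
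$\tau\kappa_{2n}(s)=\operatorname{tr}(fs)$. This functional is nonzero on $jH^n(X_0,\Om^n_{X_0})$, which is killed by $H^0(X,\NN)$.
Hence the constant $f|_{X_0}$ is nonzero, and $f$ is invertible.

Put $A_p=\Om^\bullet_X/\si_{\ge p+1}\Om^\bullet_X$ and $M_p=\si_{\ge n-p}\Si$. Contraction gives a pairing of complexes $A_p\ot M_p\to\Si$.
In the exact sequences
$$0\to\Om^p_X[-p]\to A_p\to A_{p-1}\to 0,\qquad 0\to M_{p-1}\to M_p\to\Si_{n-p}[p-n]\to 0$$
the two subcomplexes annihilate each other. So $\tau$ defines, up to signs, a morphism from the long exact sequence of the first
to the dual of the long exact sequence of the second. It is an isomorphism on the terms $H^q(X,\Om^p_X)$, by Serre duality.
Starting from $A_{-1}=M_{-1}=0$, induction and the five lemma show that $H^{2n-i}(X,A_p)$ is dual to $H^i(X,M_p)$.

Thus $H^i(X,M_p)\to H^i(X,\Si)$ is the transpose of $H^{2n-i}_{dR}(X)\to H^{2n-i}(X,A_p)$. The image of the former is then the orthogonal of
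the kernel of the latter, and this kernel is $F^{p+1}H^{2n-i}_{dR}(X)$.
\end{proof}

For $p=0$, the proof shows that $\kappa_{n+i}$ is the transpose of $H^{n-i}_{dR}(X)\to H^{n-i}(X,\OO_X)$.
So defining $\kappa_{n+i}$ by Serre duality gives the same map.

\section{Powers of an ideal of even forms}

\subsection{Construction}

In the sheaf of dg-algebras $(\Om^\bullet_X)_+$, consider the ideal
$$\JJ=\NN_+\oplus(\Om^1_X)_+\oplus(\Om^2_X)_+\oplus\cdots.$$
It is stable under $d$. By the Leibniz rule, so is its $r$th power $\JJ^r$.

\begin{lemma}\label{main-lem}
(i) For $p\ge 1$, we have $\JJ^{p+k}\sub\si_{\ge p}\Om^\bullet_X$.

\noindent
(ii) For $r\ge 1$, restriction gives a quasi-isomorphism $\rho:\JJ^r\to\si_{\ge r}\Om^\bullet_{X_0}$.
\end{lemma}

\begin{proof}
(i) Since $\NN_+\sub\NN^2$ and $\NN^{m+1}=0$, we have $(\NN_+)^{k+1}=0$. Hence a nonzero product of $p+k$ homogeneous sections of $\JJ$ has at most
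$k$ factors of degree $0$, and so has degree $\ge p$.

\noindent
(ii) The homomorphism $\rho$ maps $\JJ$ onto $\si_{\ge 1}\Om^\bullet_{X_0}$, so it maps $\JJ^r$ onto $\si_{\ge r}\Om^\bullet_{X_0}$.
Let $\KK\sub\Om^\bullet_X$ be the kernel of $\rho$. We must show that $\KK\cap\JJ^r$ is acyclic, and this can be checked on stalks.

Write $\Om^\bullet_X=\Om^\bullet_{X_0}[\theta_a,d\theta_a]$ locally, and call the total degree in the $\theta_a$ and $d\theta_a$ the {\it weight}.
Then $\KK$ is spanned by the forms of positive weight. Let $h$ be contraction with the Euler field $\sum_a\theta_a\partial_{\theta_a}$, that is,
the even derivation of degree $-1$ with
$$h(d\theta_a)=\theta_a,\qquad h(\theta_a)=0,\qquad h(\Om^\bullet_{X_0})=0.$$
The derivation $L=dh+hd$ multiplies forms of weight $w$ by $w$, as one checks on generators.

The image of $h$ lies in $\KK$, so $h(\JJ)\sub\KK_+\sub\JJ$. By the Leibniz rule, $h$ preserves $\JJ^r$, and hence it preserves $\KK\cap\JJ^r$.
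The complex $\KK\cap\JJ^r$ is therefore stable under $L$, so it is the direct sum of its components of weights $w>0$.
On the component of weight $w$, the map $h/w$ is a contracting homotopy. (The same homotopy contracts $\KK$ itself.)
\end{proof}

\subsection{Proofs of Theorem A and of Theorem \ref{int-thm}}\label{proof-sec}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{main-lem}(ii), every class in $F^{p+k}H^i_{dR}(X_0)$ comes from $H^i(X,\JJ^{p+k})$.
By Lemma \ref{main-lem}(i), it then comes from $H^i(X,\si_{\ge p}\Om^\bullet_X)$. This proves \eqref{main-eq}.

By Proposition \ref{dual-prop} and \eqref{classical-eq}, for any $r$ the inclusions
$$F^1H^{n-i}_{dR}(X)\supset F^{r+1}H^{n-i}_{dR}(X_0)\qquad\text{and}\qquad\im(\kappa_{n+i})\sub F^{n-r}H^{n+i}_{dR}(X_0)$$
are obtained from each other by taking orthogonals. For $r=k$ this is the asserted equivalence, and for $r=m$ it is the equivalence in \eqref{PV-eq}.
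\end{proof}

\begin{proof}[Proof of Theorem \ref{int-thm}]
Applying \eqref{orth-eq}, \eqref{main-eq} and \eqref{classical-eq} in turn gives
$$F_{n-p}H^i(\Si)\sub\bigl(F^{p+1}H^{2n-i}_{dR}(X)\bigr)^\perp\sub\bigl(F^{p+k+1}H^{2n-i}_{dR}(X_0)\bigr)^\perp=F^{n-p-k}H^i_{dR}(X_0).$$
For $p=0$, this proves \eqref{main-kappa-eq} without Proposition \ref{dual-prop}.
\end{proof}

\subsection{Sharpness of the bound}\label{ex-sec}

Let $E=\C/(\Z+\Z\lambda)$ be an elliptic curve. Take a nontrivial deformation of $E$ over $\C[t]/(t^2)$ and pull it back to $\A^{0|2}$ by
$t\mapsto\theta_1\theta_2$. This gives a smooth proper supervariety $Y$ of dimension $1|2$. After rescaling $t$, it is analytically the quotient of
$\C^{1|2}$ by the translations
$$z\mapsto z+1,\qquad z\mapsto z+\lambda+\theta_1\theta_2.$$

The class $[dz]\in F^1H^1_{dR}(E)$, whose periods are $1$ and $\lambda$, has nonzero image in $H^1(Y,\OO_Y)$.
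Otherwise there would be an even holomorphic function $z+g_0(z)+g_1(z)\theta_1\theta_2$ on $\C^{1|2}$ which the two translations increase by $1$ and by $\lambda$.
Then $g_0$ would be doubly periodic, hence constant, and we would have
$$g_1(z+1)=g_1(z),\qquad g_1(z+\lambda)=g_1(z)-1.$$
So $g_1'$ would be constant. The first equation forces this constant to be zero, contradicting the second.

Now let $X=Y^k\times\A^{0|m-2k}$, which has dimension $k|m$. By the K\"unneth formula, the class $[dz_1\wedge\cdots\wedge dz_k]\in F^kH^k_{dR}(X_0)$
has nonzero image in $H^k(X,\OO_X)$, so it does not lie in $F^1H^k_{dR}(X)$. Thus $k$ cannot be replaced by $k-1$ in Theorem A.

\end{document}
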